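\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}

\title[Prescribed norms and exotic multipliers]{Prescribed norms and exotic multipliers on the Hardy spaces of the infinite-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how the norm of an operator on $H^p(\bT^\infty)$ can depend on $p$. A function $[1,\infty]\to(0,\infty]$ has the form $p\mapsto\|T\|_{p\to p}$ if and only if it is lower semicontinuous, and the sets of exponents in $(0,\infty]$ at which an operator can be bounded are exactly the $F_\sigma$ sets. This answers a question of Andersson. We also find the possible sets for Fourier multipliers in the range $[1,\infty]$. Besides $\emptyset$ and $[1,\infty]$, they are the $F_\sigma$ subsets of $[1,\infty)$ that meet $[1,2]$ in an interval containing $2$.
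\end{abstract}
\maketitle

\section{Introduction}

Let $\cP$ be the space of analytic polynomials in the variables $z=(z_1,z_2,\dots)\in\bT^\infty$, and let $m$ denote normalized Haar measure on any torus. The Hardy space $H^p(\bT^\infty)$ is the closure of $\cP$ in $L^p(\bT^\infty)$ for $0<p<\infty$, and its weak-$\ast$ closure for $p=\infty$. By an \emph{operator} we mean a linear map $T:\cP\to H^\infty(\bT^\infty)$, and we put
$$\|T\|_{p\to p}=\sup_{f\in\cP\setminus\{0\}}\frac{\|Tf\|_p}{\|f\|_p},\qquad 0<p\leq\infty.$$
This quantity is finite exactly when $T$ has a bounded extension to $H^p(\bT^\infty)$, and there is then an extension with the same norm. (For $p=\infty$, apply $T$ to the $n$th Fej\'er mean in the first $n$ variables, and take a weak-$\ast$ limit along a free ultrafilter.)

On $L^p$, the Riesz--Thorin theorem makes the logarithm of an operator norm convex in $1/p$. Bayart and Masty\l o \cite{BM} showed that the classical interpolation theorems break down for $H^p(\bT^\infty)$. Brevig, Ortega-Cerd\`a and Seip \cite[Theorem 1.4]{BOS} then used idempotent Fourier multipliers to build an operator that is bounded only for $p=2,4,\dots,2(n+1)$. Andersson \cite[Theorem 1.1]{And} proved that the set of exponents of boundedness can be any $A\subseteq[1,\infty]$ for which $A\setminus\{\infty\}$ is closed in $[1,\infty)$, and asked for a description of all sets that occur. More recently, Li and Wang \cite{LW} found a Volterra operator whose set of exponents in $(0,\infty]$ consists of the even integers.

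One constraint is immediate: $p\mapsto\|T\|_{p\to p}$ is a supremum of continuous functions on $(0,\infty]$, and hence lower semicontinuous. Our main result says that away from $p=0$ there is no other, even for the exact value of the norm.

\begin{theorem}\label{thm:main}
Let $N:(0,\infty]\to(0,\infty]$ be lower semicontinuous, and suppose that $N(p)^p\to\infty$ as $p\to0^+$. Then there is an operator $T$ such that
$$\|T\|_{p\to p}=N(p)\qquad\text{for every }0<p\leq\infty.$$
\end{theorem}

We do not claim that the growth condition at $0$ is optimal. It disappears from the following two characterizations, the second of which answers Andersson's question.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\delta>0$. A function $N:[\delta,\infty]\to(0,\infty]$ has the form $N(p)=\|T\|_{p\to p}$ for some operator $T$ if and only if it is lower semicontinuous.
\item A set $A\subseteq(0,\infty]$ has the form $\{p:\|T\|_{p\to p}<\infty\}$ for some operator $T$ if and only if it is an $F_\sigma$ set.
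\end{enumerate}
\end{corollary}

For example, some operator is bounded precisely for the rational $p$, but none is bounded precisely for the irrational $p$.

It is natural to ask how much of this freedom remains for operators that commute with translations. These are the \emph{Fourier multipliers}, given on monomials by $Mz^\alpha=\widehat M(\alpha)z^\alpha$. They obey new constraints for $p\leq2$ and at $p=\infty$, but none in between.

\begin{theorem}\label{thm:multipliers}
A set $A\subseteq[1,\infty]$ has the form $\{p\in[1,\infty]:\|M\|_{p\to p}<\infty\}$ for some Fourier multiplier $M$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $A=\emptyset$ or $A=[1,\infty]$.
\item $A$ is an $F_\sigma$ subset of $[1,\infty)$, and $A\cap[1,2]$ is an interval containing $2$ (possibly $\{2\}$).
\end{enumerate}
\end{theorem}

Thus a Fourier multiplier can be unbounded on $H^4(\bT^\infty)$ and bounded for every other $p\in[1,\infty)$. We do not treat multipliers for $p<1$, and we do not know which sets arise from idempotent multipliers.

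The proof of Theorem \ref{thm:main} keeps Andersson's idea of using rank one operators whose norms peak near a given exponent. We build them from the functional $f\mapsto f(0)+f'(0)/2$, whose norm is strictly log-concave in $1/p$ on the whole range $0<p\leq\infty$. This lets us write $N$ as a supremum of norms of rank one operators. We then add these operators in such a way that the norm of the sum is exactly this supremum.

The proof of Theorem \ref{thm:multipliers} uses functions of the form $G(z)+wH(z)$, where $w$ is an additional variable. A multiplier that translates $G$ and damps $H$ is contractive in $L^p$ essentially when it satisfies an $L^2$ inequality with weight $|G|^{p-2}$. We restrict the spectrum of $H$ to a discrete cube from which a few random points have been deleted. The density of the deleted points determines the exponent at which the weighted inequality is worst. As in \cite{BOS} and \cite{And}, tensor powers then amplify the failure of contractivity.

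\subsection*{Organization}
Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:multipliers} deals with Fourier multipliers.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section, $r=1/p\in[0,\infty)$. If $L$ is a linear functional on the polynomials in some of the variables, we write $\|L\|_{(p)}$ for its norm with respect to $\|\cdot\|_p$. This is a lower semicontinuous function of $p$. Evaluation of one variable at a point $w$ of the unit disk has norm $(1-|w|^2)^{-r}$. If $L$ and $L'$ act on disjoint sets of variables, then
\begin{equation}\label{eq:tensor}
\|L\otimes L'\|_{(p)}=\|L\|_{(p)}\|L'\|_{(p)},\qquad 0<p\leq\infty,
\end{equation}
as one sees by using Fubini's theorem and by testing on products.

We begin with an extremal problem in one variable. We solve it by the usual methods, namely duality for $p\geq1$ (see \cite[Chapter 8]{Dur}) and factorization for $p<1$ (compare \cite{BS}).

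\begin{lemma}\label{lem:functional}
Let $\ell(f)=f(0)+f'(0)/2$. For $0<p\leq\infty$ we have $\|\ell\|_{(p)}=e^{\psi(r)}$, where
$$\psi(r)=\log(1+r\beta)-r\log(1+\beta^2),\qquad \beta=\frac1{1+\sqrt{2r}}.$$
The function $\psi$ is continuously differentiable and strictly concave on $[0,\infty)$, with $\psi(0)=0$ and $0<\psi'<1$.
\end{lemma}

\begin{proof}
From $(1-\beta)^2=2r\beta^2$ we get
\begin{equation}\label{eq:beta}
1+(1-2r)\beta^2=2\beta\qquad\text{and}\qquad 2\beta(1+r\beta)=1+\beta^2.
\end{equation}
Testing on the Taylor polynomials of $(1+\beta z)^{2r}$ gives $\|\ell\|_{(p)}\geq e^{\psi(r)}$.

For the reverse inequality, let $f$ be a polynomial with $\|f\|_p=1$. By \eqref{eq:beta},
$$\int_\bT f(z)(1+\beta z)^{1-2r}(1+\beta\bar z)\,dm(z)=2\beta\,\ell(f).$$
If $p\geq1$, H\"older's inequality therefore gives $|\ell(f)|\leq(1+\beta^2)^{1-r}/(2\beta)=e^{\psi(r)}$.

If $p<1$, write $f=Bg^{2r}$, where $B$ is inner and $g\in H^2(\bT)$ has no zeros in the disk, $\|g\|_2=1$ and $g(0)>0$. Put $t=|B(0)|$ and $x=|g'(0)|/g(0)$. Then $|B'(0)|\leq1-t^2$ and $g(0)^2(1+x^2)\leq1$, so
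$$|\ell(f)|\leq g(0)^{2r}\Big(t+\frac{1-t^2}2+rtx\Big)\leq\frac{1+rx}{(1+x^2)^r}.$$
The derivative in $x$ of the last expression has the sign of $(1-x)^2-2rx^2$. Since $r>1$, the maximum over $x\geq0$ is attained at $x=\beta$, and it equals $e^{\psi(r)}$.

For every $r>0$, the point $x=\beta$ is a critical point of the same expression. Together with \eqref{eq:beta}, this gives
$$\psi'(r)=\frac{\beta}{1+r\beta}-\log(1+\beta^2)=\frac{2\beta^2}{1+\beta^2}-\log(1+\beta^2).$$
The function $s\mapsto2s/(1+s)-\log(1+s)$ increases strictly from $0$ to $1-\log2$ on $[0,1]$, and $\beta$ decreases strictly from $1$ as $r$ increases from $0$. The remaining claims follow.
\end{proof}

Subtracting a tangent line from $\psi$ gives a function with a single peak. We use such peaks to approximate $N$ from below.

\begin{lemma}\label{lem:peaks}
Let $N$ be as in Theorem \ref{thm:main}. There are nonzero functionals $L_1,L_2,\dots$, each acting on finitely many variables, and numbers $0<\kappa_j<1\leq K_j$, with the following properties for all $0<p\leq\infty$:
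\begin{enumerate}[(i)]
\item $|L_j(1)|\leq1$ and $\|L_j\|_{(p)}\leq K_j^{1+r}$.
\item The numbers $b_j(p)=\kappa_j^r\|L_j\|_{(p)}$ satisfy $b_j(p)\leq N(p)$ and $\limsup_jb_j(p)=N(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses imply that $\inf N>0$. Fix $p_0=1/r_0\in(0,\infty]$ and $0<c<N(p_0)$. We first find one pair $(L,\kappa)$ satisfying (i) for which $b(p)=\kappa^r\|L\|_{(p)}$ satisfies $b\leq N$ and $b(p_0)=c$.

Choose a neighborhood $V$ of $r_0$ in $[0,\infty)$ on which $N(1/r)>c$. We take $V\subseteq[0,1)$ if $r_0<1$, and $0\notin V$ if $r_0\geq1$. Put
$$\Delta(r)=\psi(r)-\psi(r_0)-\psi'(r_0)(r-r_0).$$
By strict concavity, $\Delta\leq0$, and there is a $\gamma>0$ with $\Delta(r)\leq-\gamma(1+r)$ outside $V$. For a large integer $n$, let
$$\kappa=e^{-n\psi'(r_0)},\qquad L^0=ce^{-n\psi(r_0)}\kappa^{-r_0}\ell^{\otimes n}.$$
By \eqref{eq:tensor}, we have $\kappa^r\|L^0\|_{(p)}=ce^{n\Delta(r)}$.

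If $r_0\geq1$, take $L=L^0$. Then $L(1)=ce^{n\Delta(0)}\leq1$ for large $n$. If $r_0<1$, take $L=\partial\otimes L^0$, where $\partial f=f'(0)$ acts on a new variable. Then $L(1)=0$. Note that $\|\partial\|_{(p)}=1$ for $p\geq1$, and that $\|\partial\|_{(p)}\leq4e^r$ for all $p$ because $\partial f=2\ell(f)-2f(0)$.

In both cases, $b(p)=ce^{n\Delta(r)}\leq c<N(p)$ for $r\in V$. For $r\notin V$ we have
$$b(p)\leq4ce^{r-n\gamma(1+r)}\leq\inf N$$
once $n$ is large. Since $\psi(r)\leq r$, we also have $\|L\|_{(p)}\leq K^{1+r}$ for some $K\geq1$.

For each rational $t>0$, the open sets $\{b>t\}$ obtained in this way cover $\{N>t\}$, and so countably many of them do. Hence $N$ is the supremum of countably many of the functions $b$. We list the corresponding pairs so that each occurs infinitely often.
\end{proof}

To keep the different functionals from interacting, we attach them to widely separated points of the disk. From now on, let $\varepsilon_j=2^{-j}$ for $j\geq0$.

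\begin{lemma}\label{lem:points}
There are points $w_j\in(0,1)$, $j\geq1$, such that $\mu_j=(1-w_j^2)/(1+\varepsilon_j)$ satisfies $\mu_j\leq\varepsilon_j/2$ and
$$\sum_{j\geq1}\mu_j|f(w_j)|^p\leq\|f\|_p^p$$
for every $0<p<\infty$ and every $f\in H^p(\bT)$.
\end{lemma}

\begin{proof}
Let $k_j$ be the normalized reproducing kernel of $H^2(\bT)$ at $w_j$. If $w_j\to1$ fast enough, then $\mu_j\leq\varepsilon_j/2$ and $|\langle k_i,k_j\rangle|\leq\varepsilon_i\varepsilon_j$ for $i\neq j$. It follows that
$$\Big\|\sum_jc_jk_j\Big\|_2^2\leq\sum_j(1+\varepsilon_j)|c_j|^2.$$
The dual of this inequality is the case $p=2$. For general $p$ and $f\neq0$, apply this case to the outer function $g$ with $|g|^2=|f|^p$ on $\bT$, which satisfies $|f|^p\leq|g|^2$ in the disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let the functionals $L_j$ act on pairwise disjoint finite sets of variables, none of which contains $z_1$. For $f\in\cP$, define $a_j(f)$ as follows: put $z_1=w_j$, apply $L_j$ in its own variables, and put all other variables equal to $0$. By \eqref{eq:tensor},
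\begin{equation}\label{eq:aj}
\|a_j\|_{(p)}=(1-w_j^2)^{-r}\|L_j\|_{(p)}.
\end{equation}
Moreover $|a_j(f)|\leq\|L_j\|_{(p)}\|f(w_j,\cdot)\|_p$, so Lemma \ref{lem:points} and Fubini's theorem give
\begin{equation}\label{eq:input}
\sum_j\mu_j\frac{|a_j(f)|^p}{\|L_j\|_{(p)}^p}\leq\|f\|_p^p,\qquad0<p<\infty.
\end{equation}

Choose disjoint arcs $I_1,I_2,\ldots\subseteq\bT$ of measure $\rho_j=\kappa_j\mu_j$, and let $I_0$ be the rest of $\bT$. By the growth condition on $N$, there are $\delta_j\in(0,1)$ such that
\begin{equation}\label{eq:delta}
K_j^2\leq\mu_jN(p)^p\qquad\text{for }p<\delta_j.
\end{equation}
Next choose $\eta_j>0$ so small that
\begin{equation}\label{eq:eta}
\eta_j^{\delta_j}\leq\delta_j\varepsilon_j\rho_j\qquad\text{and}\qquad\eta_j\leq\varepsilon_j(\mu_j/K_j)^j.
\end{equation}
For $j\geq1$, let $g_j\in H^\infty(\bT)$ be an outer function with
$$|g_j|=1-\varepsilon_j\ \text{ on }I_j,\qquad|g_j|=\eta_j\varepsilon_k\ \text{ on }I_k\quad(k\geq0,\ k\neq j).$$
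The logarithm of this modulus is integrable because $\sum_kk\rho_k<\infty$. Since $\sum_j\eta_j\leq1$, we have $\sum_j|g_j|\leq1$ almost everywhere. Define
$$Tf(z)=\sum_{j\geq1}a_j(f)g_j(z_1).$$
If $f\in\cP$, then $a_j(f)=L_j(1)f(w_j,0,0,\dots)$ for all large $j$. The coefficients are therefore bounded, and the series converges in $H^1$ to a bounded function. Thus $T$ is an operator.

We first prove that $\|T\|_{p\to p}\leq N(p)$. For $p=\infty$ this follows from $\sum_j|g_j|\leq1$ and $\|a_j\|_{(\infty)}=b_j(\infty)$. Let $p<\infty$ and $q=\min(p,1)$. Jensen's inequality for $p\geq1$, and subadditivity for $p<1$, give
$$\|Tf\|_p^p\leq\sum_j|a_j(f)|^p\|g_j\|_q^q.$$
In view of \eqref{eq:input}, it suffices to show that
\begin{equation}\label{eq:output}
\|L_j\|_{(p)}^p\|g_j\|_q^q\leq\mu_jN(p)^p\qquad\text{for every }j.
\end{equation}
If $p<\delta_j$, the left side is at most $K_j^{p+1}\leq K_j^2$, and \eqref{eq:delta} applies. If $p\geq\delta_j$, then \eqref{eq:eta} gives
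$$\|g_j\|_q^q\leq(1-\varepsilon_j)^{\delta_j}\rho_j+\eta_j^{\delta_j}\leq\rho_j,$$
so the left side of \eqref{eq:output} is at most $\mu_jb_j(p)^p\leq\mu_jN(p)^p$.

For the lower bound, fix $0<p\leq\infty$. By \eqref{eq:aj} and \eqref{eq:eta},
$$C_p:=\sum_j\eta_j\|a_j\|_{(p)}\leq\sum_j\varepsilon_j(\mu_j/K_j)^{j-1-r}<\infty.$$
If $\|f\|_p=1$, then $|Tf|\geq(1-\varepsilon_j)|a_j(f)|-\varepsilon_jC_p$ for almost every $z_1\in I_j$. Taking the $L^p$ norm over this set and then the supremum over $f$, we obtain
$$\|T\|_{p\to p}\geq(1-\varepsilon_j)\rho_j^r\|a_j\|_{(p)}-\varepsilon_jC_p=\frac{1-\varepsilon_j}{(1+\varepsilon_j)^r}\,b_j(p)-\varepsilon_jC_p.$$
The upper limit of the right side as $j\to\infty$ is $N(p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Both conditions are necessary because $p\mapsto\|T\|_{p\to p}$ is lower semicontinuous. For sufficiency in (i), put $N=\infty$ on $(0,\delta)$ and apply Theorem \ref{thm:main}. In (ii), write $A$ as the union of closed sets $A_1\subseteq A_2\subseteq\cdots$ and apply the theorem to
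$$N(p)=e^{1/p^2}\inf\{n:p\in A_n\},$$
where the infimum of the empty set is $\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:multipliers}}\label{sec:multipliers}

For a finite nonempty set $E\subseteq\bN_0^d$, let $X_E$ be the span of the monomials $z^\alpha$ with $\alpha\in E$. If $M$ is a multiplier on $X_E$, then $\|M\|_{p\to p}$ denotes its norm on $(X_E,\|\cdot\|_p)$. This norm is continuous in $p$ and is at least $\|M\|_{2\to2}=\max|\widehat M|$. As in \eqref{eq:tensor}, it is multiplicative under tensor products.

The constraint below $p=2$ comes from Herz's argument for convolution operators \cite{Her}, which also works on translation invariant subspaces. We shall need the case of equality as well.

\begin{lemma}\label{lem:herz}
Let $M$ be a multiplier on $X_E$ and let $1\leq p<q\leq2$. Then $\|M\|_{q\to q}\leq\|M\|_{p\to p}$, and the inequality is strict if $\|M\|_{p\to p}>\|M\|_{2\to2}$.
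\end{lemma}

\begin{proof}
Choose $f\in X_E$ with $\|f\|_q=1$ and $\|Mf\|_q=\|M\|_{q\to q}$, and let $S$ be the support of $\widehat f$. Since $u\mapsto\exp(-|u|^q)$ is positive definite on $\bC$, there is a random vector $\xi\in\bC^S$ with
\begin{equation}\label{eq:stable}
\bE\exp\Big(i\re\sum_{\alpha\in S}c_\alpha\xi_\alpha\Big)=\exp\Big(-\Big\|\sum_{\alpha\in S}c_\alpha z^\alpha\Big\|_q^q\Big),\qquad c\in\bC^S.
\end{equation}
Each sum $\sum c_\alpha\xi_\alpha$ is a rotation invariant $q$-stable variable, so
$$\bE\Big|\sum c_\alpha\xi_\alpha\Big|^p=\gamma\Big\|\sum c_\alpha z^\alpha\Big\|_q^p$$
with a constant $0<\gamma<\infty$. For $x\in\bC^S$, put $f_x=\sum\widehat f(\alpha)x_\alpha z^\alpha$. Fubini's theorem and translation invariance give
$$\bE\|f_\xi\|_p^p=\gamma\qquad\text{and}\qquad\bE\|Mf_\xi\|_p^p=\gamma\|M\|_{q\to q}^p.$$
The inequality follows.

If equality holds, then $\|Mf_x\|_p=\|M\|_{p\to p}\|f_x\|_p$ for every $x$ in the support $K$ of the law of $\xi$. By \eqref{eq:stable}, we have $aK+bK\subseteq K$ whenever $a,b$ are real and $|a|^q+|b|^q=1$. As $q>1$, this makes $K$ a real subspace. Again by \eqref{eq:stable}, no nonzero real functional vanishes on $K$, so $K=\bC^S$. Choosing $x$ so that $f_x$ is a monomial, we find that $\|M\|_{p\to p}\leq\max|\widehat M|$.
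\end{proof}

We turn to the construction. Call $E$ \emph{admissible} if there are affine maps $u_1,\dots,u_k:\bZ^d\to\bZ$ with
$$E=\{\alpha\in\bZ^d:u_1(\alpha)\geq0,\dots,u_k(\alpha)\geq0\}.$$
A \emph{block} is a multiplier on $X_E$ for an admissible $E$. Boxes and products of admissible sets are admissible. So is every nonempty subset of $\{0,1\}^d$: the Hamming distance to a vertex is affine on the cube, and requiring it to be at least $1$ removes only that vertex. This observation, and the embedding in the next proof, are used by Ma, Lu and Zu \cite[Section 3.1]{MLZ}, who attribute the observation to Jeroslow.

\begin{lemma}\label{lem:sum}
For any blocks $M_1,M_2,\dots$ there is a Fourier multiplier $M$ on $\cP$ such that
$$\sup_j2^{-j}\|M_j\|_{p\to p}\leq\|M\|_{p\to p}\leq\sum_j2^{-j}\|M_j\|_{p\to p},\qquad1\leq p<\infty.$$
\end{lemma}

\begin{proof}
Consider one block, acting on $X_E$. We may include the constant $1$ and the coordinates of $\alpha$ among the maps $u_i$. Then $u=(u_1,\dots,u_k)$ is injective, and $z^\alpha\mapsto z^{u(\alpha)}$ preserves all $L^p$ norms. The coset $u(\bZ^d)$ meets $\bN_0^k$ exactly in $u(E)$, and $0\notin u(E)$.

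The Fourier projection onto a coset is an average of translations with unimodular weights, so it is contractive on $L^p(\bT^\infty)$. Hence, if we move the symbol of the block to $u(E)$ and extend it by zero, we obtain a multiplier on $\cP$ with the same norms. Do this for each $M_j$, using disjoint sets of variables. The resulting symbols have disjoint supports, and their sum with weights $2^{-j}$ is as required.
\end{proof}

All our blocks originate in the following construction. Let $E_0,E_1\subseteq\bN_0^d$ be finite and nonempty, let $\zeta\in\bT^d$, and write $G_\zeta(z)=G(\zeta_1z_1,\dots,\zeta_dz_d)$. For $0<\lambda\leq1$, define a multiplier on $X_E$, where $E=(E_0\times\{0\})\cup(E_1\times\{1\})$, by
$$M_\lambda(G+wH)=G_\zeta+\lambda wH,\qquad G\in X_{E_0},\ H\in X_{E_1}.$$
Here $w$ is the last variable. For $t\geq0$, put
$$R(t)=\sup\frac{\int|G_\zeta|^t|H|^2\,dm}{\int|G|^t|H|^2\,dm},$$
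the supremum being over nonzero $G\in X_{E_0}$ and $H\in X_{E_1}$. Taking $G$ to be a monomial shows that $R(t)\geq1$.

\begin{lemma}\label{lem:weighted}
Let $2\leq p\leq P<\infty$. If $\lambda^2R(p-2)\leq2^{-P-1}$, then $\|M_\lambda\|_{p\to p}=1$. If $p>2$ and $\lambda^2R(p-2)>2^{P+1}$, then $\|M_\lambda\|_{p\to p}>1$.
\end{lemma}

\begin{proof}
For $0\leq s\leq1$, the integral $\int_\bT|1+sw|^p\,dm=\sum_k\binom{p/2}k^2s^{2k}$ lies between $1+s^2$ and $1+2^Ps^2$. Treating $|y|\leq|x|$ and $|y|\geq|x|$ separately, we deduce that for all $x,y\in\bC$,
\begin{equation}\label{eq:twopoint}
\tfrac12\big(|x|^{p-2}|y|^2+|y|^p\big)\leq\int_\bT|x+wy|^p\,dm(w)-|x|^p\leq2^P\big(|x|^{p-2}|y|^2+|y|^p\big).
\end{equation}
Let $f=G+wH$. Since $\|G_\zeta\|_p=\|G\|_p$, integrating \eqref{eq:twopoint} gives
$$\|M_\lambda f\|_p^p-\|G\|_p^p\leq2^{P+1}\lambda^2R(p-2)\big(\|f\|_p^p-\|G\|_p^p\big),$$
which proves the first claim. For $f=G+\varepsilon wH$, it also gives
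$$\|M_\lambda f\|_p^p-\|f\|_p^p\geq\varepsilon^2\int\Big(\frac{\lambda^2}2|G_\zeta|^{p-2}-2^P|G|^{p-2}\Big)|H|^2\,dm-2^P\varepsilon^p\|H\|_p^p.$$
Under the second hypothesis, the integral is positive for some $G$ and $H$. The right side is then positive for small $\varepsilon>0$.
\end{proof}

Call a pair $(J,I)$ of intervals with $J\subseteq I\subseteq[1,\infty)$ \emph{attainable} if for all finite $P$ and $B$ there is a block $M$ with
$$\|M\|_{p\to p}\leq1\quad\text{for }p\in[1,P]\setminus I,\qquad\|M\|_{p\to p}\geq B\quad\text{for }p\in J.$$
It is enough to check this for large $P$. Exponents below $2$ require only a simple choice of $E_0$ and $E_1$.

\begin{lemma}\label{lem:below}
If $1\leq p_1<p_2\leq2$, then the pair $([1,p_1],[1,p_2))$ is attainable.
\end{lemma}

\begin{proof}
Take $d=1$, $\zeta=-1$ and $E_0=E_1=\{0,\dots,n\}$, where $n(2-p_1)\geq1$. Then $E$ is a box. By compactness of the unit spheres, $R$ is bounded on $[0,P]$. Lemma \ref{lem:weighted} therefore provides a $\lambda>0$ with $\|M_\lambda\|_{p\to p}=1$ for $2\leq p\leq P$.

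Now let $p=p_1$, $G=(1+z)^n$ and $f_\varepsilon=G+\varepsilon wG$. Then $\|f_\varepsilon\|_p^p=\|G\|_p^p+O(\varepsilon^2)$. The difference $\int_\bT|x+\varepsilon wy|^p\,dm(w)-|x|^p$ is nonnegative, and for $x\neq0$ it equals $\frac{p^2}4|x|^{p-2}|y|^2\varepsilon^2+o(\varepsilon^2)$. By Fatou's lemma,
$$\liminf_{\varepsilon\to0}\frac{\|M_\lambda f_\varepsilon\|_p^p-\|G\|_p^p}{\varepsilon^2}\geq\frac{p^2\lambda^2}4\int_\bT|1-z|^{n(p-2)}|1+z|^{2n}\,dm=\infty.$$
Thus $\|M_\lambda\|_{p_1\to p_1}>1$. By Lemma \ref{lem:herz}, the block $M_\lambda/\|M_\lambda\|_{p_2\to p_2}$ has norm at most $1$ on $[p_2,P]$ and greater than $1$ on $[1,p_1]$. A high tensor power of it is as required.
\end{proof}

Above $2$ we take $E_1$ inside the cube $\{0,1\}^d$. The next two lemmas limit how well the measure $|H|^2\,dm$ can localize a linear form.

\begin{lemma}\label{lem:cube}
Let $H\in X_{\{0,1\}^d}$ with $\|H\|_2=1$. Let $G=a_0+Z$, where $a_0\in\bC$ and $Z=\sum_{j=1}^da_jz_j$. Then
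$$\int_{\{|G|\geq\|Z\|_2/4\}}|H|^2\,dm\geq\frac1{100}.$$
\end{lemma}

\begin{proof}
We may assume that $\|Z\|_2=1$ and, after rotating the variables, that $0\leq a_j\leq1$ for $j\geq1$. Consider multiplication by $e^{ia_j\re z}$, compressed to the span of $1$ and $z$ in $L^2(\bT)$. Its matrix is
$$\begin{pmatrix}u&iv\\iv&u\end{pmatrix},\qquad u=\int_\bT\cos(a_j\re z)\,dm,\quad v=\int_\bT\sin(a_j\re z)\re z\,dm\geq\frac{a_j}3.$$
Bessel's inequality gives $u^2+2v^2\leq1$, so the squared norm of the matrix is $u^2+v^2\leq1-a_j^2/9$. Taking the tensor product over $j$, we get $|\int e^{i\re G}|H|^2\,dm|\leq e^{-1/18}$. Hence
$$1-e^{-1/18}\leq\int(1-\cos\re G)|H|^2\,dm\leq\frac1{32}+2\int_{\{|G|\geq1/4\}}|H|^2\,dm.$$
Since $1-e^{-1/18}>0.054$, the claim follows.
\end{proof}

We shall use the matrix Hoeffding inequality \cite[Theorem 1.3]{Tro}. Let $Y_i$ be finitely many independent self-adjoint $n\times n$ random matrices with mean zero, and suppose that $Y_i^2\leq A_i^2$ for fixed self-adjoint matrices $A_i$. Then, for $x>0$, the largest eigenvalue of $\sum Y_i$ is at least $x$ with probability at most $n\exp(-x^2/(8\|\sum A_i^2\|))$.

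\begin{lemma}\label{lem:holes}
Fix $s>0$ and put $\kappa=d^{-s/2}$. For all large $d$ there is a set $F\subseteq\{0,1\}^d$ with $\#F\geq(1-2\kappa)2^d$ such that
$$\int_{\{|Z|\leq\log d\}}|H|^2\,dm\geq\frac\kappa8$$
whenever $H\in X_F$, $Z=\sum_{j=1}^da_jz_j$ and $\|H\|_2=\|Z\|_2=1$.
\end{lemma}

\begin{proof}
Form $F$ by deleting the points $\beta\in\{0,1\}^d$ independently with probability $\kappa$, and let $\delta_\beta$ be the indicator that $\beta$ is deleted. By Markov's inequality, the bound on $\#F$ holds with probability at least $1/2$.

Choose a $d^{-1/2}$-net of at most $(1+2\sqrt d)^{2d}$ elements in the $L^2$ unit sphere of the linear forms. Every $Z$ as in the statement satisfies $\|Z-Z'\|_\infty\leq1$ for some $Z'$ in the net. Fix $Z'$ and put $\Omega=\{|Z'|>\log d-1\}$. The scalar Hoeffding inequality gives $m(\Omega)\leq4e^{-(\log d-1)^2/4}$.

Let $v_\beta=1_\Omega z^\beta$ and $A_\beta=\langle\,\cdot\,,v_\beta\rangle v_\beta$. These operators act on a space of dimension at most $2^d$. We have $A_\beta^2=m(\Omega)A_\beta$ and $\|\sum A_\beta\|\leq1$. Apply the matrix Hoeffding inequality to $Y_\beta=(\kappa-\delta_\beta)A_\beta$ with $x=\kappa/8$. Outside an event of probability at most
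$$2^d\exp\big(-2^{-11}\kappa^2e^{(\log d-1)^2/4}\big),$$
every $h\in L^2(\bT^d)$ that vanishes off $\Omega$ satisfies
\begin{equation}\label{eq:holes}
\sum_{\beta\in\{0,1\}^d\setminus F}|\widehat h(\beta)|^2\geq\kappa\sum_{\beta\in\{0,1\}^d}|\widehat h(\beta)|^2-\frac\kappa8\|h\|_2^2.
\end{equation}
Since $e^{(\log d-1)^2/4}$ grows faster than every power of $d$, for large $d$ there is a set $F$ of the required size for which \eqref{eq:holes} holds for all $Z'$ in the net.

Given $H$ and $Z$, choose $Z'$ as above, and put $h=1_\Omega H$ and $y=\|H-h\|_2\leq1$. Because $\widehat H$ vanishes outside $F$, \eqref{eq:holes} implies $y^2\geq\kappa(1-y)^2-\kappa/8$. If $y\leq1/2$ this gives $y^2\geq\kappa/8$, and if $y>1/2$ the same bound is trivial. Finally, $|Z|\leq\log d$ off $\Omega$.
\end{proof}

We can now make contractivity fail near a single exponent.

\begin{lemma}\label{lem:bump}
Let $\eta>0$ and $2<p_0-2\eta<p_0+2\eta<P$. There is a block $M$, whose set of frequencies is a subset of a cube $\{0,1\}^{d+1}$, such that
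\begin{enumerate}[(i)]
\item $\|M\|_{p\to p}=1$ if $2\leq p\leq P$ and $|p-p_0|\geq2\eta$,
\item $\|M\|_{p\to p}>1$ if $|p-p_0|\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=p_0-2$, let $d$ be large, and take $\kappa$ and $F$ from Lemma \ref{lem:holes}. Put
$$E_0=\{0,e_1,\dots,e_d\},\qquad E_1=F,\qquad\zeta=(e^{i\theta},\dots,e^{i\theta}),\qquad\theta=d^{-1/4},$$
where the $e_j$ are the standard basis vectors. We claim that
\begin{equation}\label{eq:tent}
R(t)\asymp1+\frac{\theta^t}{\max(\kappa,d^{-t/2})}=1+d^{(s-|t-s|)/4},\qquad0\leq t\leq P.
\end{equation}
All implied constants in this proof depend only on $P$.

An element of $X_{E_0}$ has the form $G=a_0+Z$ with $Z$ linear, and
\begin{equation}\label{eq:rotation}
|G_\zeta|=|G+(e^{-i\theta}-1)a_0|.
\end{equation}
If $a_0=0$ or $Z=0$, then $|G_\zeta|=|G|$. For the upper bound in \eqref{eq:tent}, we may thus assume that $a_0=1$, $\sigma=\|Z\|_2>0$ and $\|H\|_2=1$. Write $Q=\int|G|^t|H|^2\,dm$. By \eqref{eq:rotation}, the quotient defining $R(t)$ is at most $2^t(1+\theta^t/Q)$.

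Lemma \ref{lem:cube} gives $Q\gtrsim\sigma^t$, which suffices if $\sigma\geq\theta$. Suppose that $\sigma<\theta$. Then $|G|\geq1/2$ wherever $|Z|\leq\sigma\log d$, so $Q\gtrsim\kappa$ by Lemma \ref{lem:holes}. We also have $Q\gtrsim d^{-t/2}$. Indeed, this follows from $Q\gtrsim\sigma^t$ if $\sigma\geq1/(2\sqrt d)$, and otherwise $|G|\geq1/2$ everywhere. This proves the upper bound.

For the lower bound, take
$$G=1-\frac2d\sum_{j=1}^dz_j,\qquad H=2^{-d/2}\sum_{\beta\in F}z^\beta,\qquad H_0=2^{-d/2}\prod_{j=1}^d(1+z_j).$$
Under the probability measure $|H_0|^2\,dm$, the $z_j$ are independent with mean $1/2$. Hoeffding's inequality therefore gives $\int|G|^t|H_0|^2\,dm\lesssim d^{-t/2}$. Since $|G|\leq3$ and $\|H-H_0\|_2^2\leq2\kappa$, we obtain
$$\int|G|^t|H|^2\,dm\lesssim d^{-t/2}+\kappa.$$
On the other hand, $|G_\zeta|+|G|\geq\theta/2$ by \eqref{eq:rotation}, and $\|H\|_2^2\geq1/2$. Hence $R(t)+1\gtrsim\theta^t/(d^{-t/2}+\kappa)$. As $R(t)\geq1$, this proves \eqref{eq:tent}.

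Now let $\lambda^2=d^{-(s-3\eta/2)/4}$, which tends to $0$ because $s>2\eta$. By \eqref{eq:tent},
$$\lambda^2R(t)\lesssim\lambda^2+d^{-\eta/8}\ \text{ if }|t-s|\geq2\eta,\qquad\lambda^2R(t)\gtrsim d^{\eta/8}\ \text{ if }|t-s|\leq\eta.$$
For large $d$, Lemma \ref{lem:weighted} shows that $M_\lambda$ satisfies (i) and (ii).
\end{proof}

It remains to control these blocks for $p<2$. We use Bourgain's theorem on $\Lambda(q)$ sets \cite[Theorem 1]{Bou}: for $q>2$, every set of $n$ characters has a subset of at least $n^{2/q}$ characters on whose span $\|g\|_q\leq C_q\|g\|_2$. By H\"older's inequality, we then have $\|g\|_2\leq K_q\|g\|_1$ on this span, with $K_q\geq1$ depending only on $q$.

\begin{lemma}\label{lem:above}
If $\eta>0$ and $p_0-2\eta>2$, then the intervals $J=[p_0-\eta,p_0+\eta]$ and $I=[p_0-2\eta,p_0+2\eta]$ form an attainable pair.
\end{lemma}

\begin{proof}
Let $P>p_0+2\eta$ and $B>0$, and put $p_1=p_0-\eta$. Since $\|1+z\|_{p_1}>\sqrt2$, we can fix $q>2$ with
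$$\tau:=2^{1/q-1}\|1+z\|_{p_1}>1.$$
A high tensor power of the block in Lemma \ref{lem:bump} is a multiplier $M$ on $X_E$, with $E$ a subset of a cube, whose norm is $1$ on $[2,P]\setminus I$ and at least $2K_qB$ on $J$. We denote its variables by $x$.

For large $n$, use Bourgain's theorem to choose $S\subseteq\{0,1\}^n$ with $\#S\geq2^{2n/q}$ and $\|g\|_2\leq K_q\|g\|_1$ on $X_S$. We denote these variables by $y$. Given a map $c:S\to E$, let
$$\widetilde E=\{(c(\beta),\beta):\beta\in S\},$$
and let $\widetilde M$ be the multiplier on $X_{\widetilde E}$ that applies $M$ in the variables $x$. It is a block because $\widetilde E$ lies in a cube, and $\|\widetilde M\|_{p\to p}\leq\|M\|_{p\to p}$ by Fubini's theorem.

If $f\in X_{\widetilde E}$, then each function $f(x,\cdot)$ belongs to $X_S$ and has $L^2$ norm $\|f\|_2$. Thus $\|f\|_2\leq K_q\|f\|_1$. Since $\|M\|_{2\to2}=1$, it follows that $\|\widetilde M\|_{p\to p}\leq K_q$ for $1\leq p\leq2$. The block $\widetilde M/K_q$ will therefore be as required if we can arrange that
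\begin{equation}\label{eq:retain}
\|\widetilde M\|_{p\to p}\geq\tfrac12\|M\|_{p\to p}\qquad\text{for }p\in J.
\end{equation}

Averaging $a+bz$ and $b+az$, which have equal norms, gives $|a+b|\,\|1+z\|_{p_1}\leq2\|a+bz\|_{p_1}$. We apply this in each variable to $k=\sum_{\beta\in S}y^\beta$ (compare \cite[Lemma 2.2]{And}). The result is
$$\|k\|_{p_1}\geq\#S\,\big(\|1+z\|_{p_1}/2\big)^n\geq\tau^n\sqrt{\#S}.$$
Choose the values $c(\beta)$ independently and uniformly in $E$, and put
$$k_\alpha=\#E\sum_{c(\beta)=\alpha}y^\beta,\qquad\alpha\in E.$$
For each $y$, the difference $k_\alpha(y)-k(y)$ is a sum of $\#S$ independent variables of mean zero, each bounded by $\#E$. By Hoeffding's inequality and Fubini's theorem, some choice of $c$ gives $\|k_\alpha-k\|_P\leq C\sqrt{\#S}$ for all $\alpha\in E$, with $C$ independent of $n$.

Let $p\in J$, and let $g\in X_E$ with $\|g\|_p=1$. The function $f=\sum_\alpha\widehat g(\alpha)x^\alpha k_\alpha(y)$ belongs to $X_{\widetilde E}$. Since $|\widehat g(\alpha)|\leq1$ and $|\widehat M(\alpha)|\leq1$,
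$$\|f-g\otimes k\|_p+\|\widetilde Mf-Mg\otimes k\|_p\leq2C\,\#E\,\tau^{-n}\|k\|_p.$$
Taking $g$ extremal for $M$, we obtain \eqref{eq:retain} once $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multipliers}]
We start with necessity. Let $M$ be a Fourier multiplier whose set $A$ of exponents is nonempty. Then $A$ is an $F_\sigma$ set by lower semicontinuity. The symbol of $M$ is bounded, so $2\in A$. Lemma \ref{lem:herz}, applied to the restrictions of $M$ to the spaces $X_E$, shows that $A\cap[1,2]$ is an interval.

If $\infty\in A$, the Hahn--Banach theorem represents the functional $f\mapsto Mf(1,1,\dots)$ by a measure $\nu$ on $\bT^\infty$ of norm at most $\|M\|_{\infty\to\infty}$. Then $Mf(z)=\int f(z\zeta)\,d\nu(\zeta)$, and hence
\begin{equation}\label{eq:infinity}
\|M\|_{p\to p}\leq\|M\|_{\infty\to\infty},\qquad1\leq p<\infty.
\end{equation}
In this case $A=[1,\infty]$.

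For sufficiency, the sets in (i) are given by any unbounded symbol and by the identity. Let $A$ be as in (ii). We shall form a sequence of attainable pairs $(J_j,I_j)$, with repetitions allowed, such that
\begin{enumerate}[(a)]
\item each $p\in A$ lies in only finitely many $I_j$,
\item each $p\in[1,\infty)\setminus A$ lies in infinitely many $J_j$.
\end{enumerate}

Write $(2,\infty)\setminus A$ as the intersection of a decreasing sequence of open sets $U_i\subseteq(2,\infty)$. A Whitney decomposition covers $U_i$ by countably many compact intervals $J$ whose concentric doubles $I$ lie in $U_i$, with each point belonging to only finitely many of the doubles. We include these pairs for every $i$. They are attainable by Lemma \ref{lem:above}.

The set $[1,2]\setminus A$ is empty, or equal to $[1,a)$ with $1<a\leq2$, or equal to $[1,a]$ with $1\leq a<2$. In the second case, include the pairs $([1,a_i],[1,a))$ for a sequence $a_i\uparrow a$ in $[1,a)$. In the third, include the pairs $([1,a],[1,a_i))$ for a sequence $a_i\downarrow a$ in $(a,2]$. These are attainable by Lemma \ref{lem:below}.

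Finally, to ensure that the sequence is infinite, include the pair from Lemma \ref{lem:above} with $\eta=1/4$ once for each integer $p_0\geq3$. Properties (a) and (b) hold by construction.

Choose blocks $M_j$ with norm at most $1$ on $[1,j]\setminus I_j$ and at least $3^j$ on $J_j$, and let $M$ be the multiplier from Lemma \ref{lem:sum}. If $p\in A$, then $\|M_j\|_{p\to p}\leq1$ for all but finitely many $j$ by (a), so $\|M\|_{p\to p}<\infty$. For $p\in J_j$ we have $\|M\|_{p\to p}\geq(3/2)^j$. By (b), this shows that $M$ is unbounded for every $p\in[1,\infty)\setminus A$. By \eqref{eq:infinity}, it is unbounded for $p=\infty$ as well.
\end{proof}

\end{document}
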